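\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\mean}[1]{\langle #1\rangle}

\begin{document}
\title[Density oscillations for general $\beta$]{Oscillations of the eigenvalue density of the\\ Gaussian $\beta$ ensemble for all $\beta>0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the bulk of the spectrum, the eigenvalue density of the Gaussian $\beta$ ensemble oscillates about the semi-circle law on the scale of the eigenvalue spacing. The leading oscillation has been computed for $\beta=1$ and for even $\beta$, where exact formulas for the density are available. We determine it, with its amplitude and phase, for every $\beta>0$. It has relative order $N^{-2/\beta}$ and its amplitude is proportional to $\Gamma(1+2/\beta)$. We also show that the density has a pointwise expansion to all orders, in which the $n$th harmonic is of relative size ${\rm O}(N^{-2n^2/\beta})$. In particular, the density converges in the bulk at the exact rate $N^{-\min(1,2/\beta)}$. The expansion is derived from a linear partial differential equation valid for all $N$ and $\beta$. The amplitude is evaluated by turning the duality between the moments at $\beta$ and $4/\beta$ into an identity of entire functions. This identity relates the oscillation at $\beta$ to the exponentially small tail of the density at $4/\beta$.
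\end{abstract}

\maketitle

\section{Introduction}\label{s1}
The eigenvalue density of a large random matrix can be studied after smoothing, or pointwise. The two descriptions agree at leading order, but their correction terms differ. Consider the Gaussian $\beta$ ensemble, with eigenvalue probability density function (PDF) proportional to
\begin{equation}\label{pdf}
\prod_{l=1}^N e^{-\kappa\lambda_l^2/2}\prod_{1\le j<k\le N}|\lambda_k-\lambda_j|^{2\kappa},\qquad \kappa:=\frac\beta2>0 .
\end{equation}
Let $\rho_N(x)$ be its one-point density, normalised to have total mass $N$. We parametrise the bulk by $x=2\sqrt N\sin u$ with $|u|<\pi/2$, so that the semi-circle law reads $\rho_N(x)\approx\sqrt N\cos u/\pi$. For $\beta=2$, the asymptotics of the Hermite polynomials give \cite{KB02,GFF05}
\begin{equation}\label{gue}
\rho_N(2\sqrt N\sin u)=\frac{\sqrt N\cos u}{\pi}\Big[1-\frac{(-1)^N\cos(2Nu+N\sin2u)}{4N\cos^3u}+{\rm O}(N^{-2})\Big].
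\end{equation}
The correction completes one period per eigenvalue. It therefore contributes nothing, at any order in $1/N$, to the integral of $\rho_N$ against a smooth function supported in the bulk.

The smoothed density is well understood for all $\beta>0$. Its first correction was found by Johansson \cite{Jo98}, and the full $1/N$ expansion was established by Borot and Guionnet \cite{BG13}. The pointwise problem has been solved only when there is an exact formula for $\rho_N$. The classical values $\beta=1,2,4$ were treated by Kalisch and Braak \cite{KB02} and by Forrester, Frankel and Garoni \cite{GFF05,FFG06}. For even $\beta$ the density is a $\beta$-dimensional integral, to which Desrosiers and Forrester \cite{DF06} applied the saddle point method. With
\begin{equation}\label{Theta}
\Theta_N(u):=N(2u+\sin2u)+\Big(1-\frac2\beta\Big)u,
\end{equation}
the leading oscillations found in these works are all described by
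\begin{multline}\label{main}
\rho_N(2\sqrt N\sin u)=\frac{\sqrt N\cos u}{\pi}\bigg[1+\sum_{1\le k\le 2/\beta}\frac{r_k(u)}{N^k}\\
-\frac{2(-1)^N\,\Gamma(1+2/\beta)}{(8N\cos^3u)^{2/\beta}}\cos\Theta_N(u)+{\rm o}(N^{-2/\beta})\bigg],
\end{multline}
where the $r_k$ are smooth functions independent of $N$. The exponent $2/\beta$ is the one suggested by Haldane's theory of one-dimensional fluids \cite{Ha81}.

Formula \eqref{main} makes sense for every $\beta>0$. To the best of our knowledge, its validity has remained open for all $\beta$ other than $1$ and the even integers. The general $\beta$ results on local statistics, such as the convergence to Sine$_\beta$ \cite{VV09} and the optimal local law \cite{BMP22}, do not resolve a term of this size. Closer to the problem are two recent works. In \cite{CMNN26}, Fisher--Hartwig asymptotics are obtained for the circular $\beta$ ensemble. In \cite{Ni26}, the mean counting function of the Airy$_\beta$ process is determined up to ${\rm o}(1)$, which is the order preceding the oscillation.

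The purpose of this paper is to prove \eqref{main} for all $\beta>0$. In place of an exact formula we use a differential equation. For even $\beta$, the density satisfies a closed system of $\beta+1$ linear differential equations \cite{RF21}. For general $\beta$ we show that a closed equation is obtained once the strength of a rank one perturbation is included as a second variable. It is a finite $N$ counterpart of the equation of Bloemendal and Vir\'ag \cite{BV13}. The equation determines everything in \eqref{main} except the constant in front of the oscillation.

To find the constant we use the duality between the spectral moments at $\beta$ and $4/\beta$ \cite{DE06,WF14}. In \cite{RF21} this duality serves to transfer differential equations from $\beta$ to $4/\beta$. Here it is applied to the Laplace transform of the soft edge density, where it becomes a rotation of the complex plane. The factor $\Gamma(1+2/\beta)$ then arises from the decay of the density of the dual ensemble outside its support.

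\subsection*{Outline and key results}
In Section \ref{s2} we derive the differential equation (Proposition \ref{P2.1}) and rewrite it in angular variables (Proposition \ref{P2.3}).

In Section \ref{s3} we solve it asymptotically.
\begin{itemize}
\item Proposition \ref{P3.2} gives the Fourier modes of the solution, uniformly from the centre of the spectrum to the soft edge.
\item Theorem \ref{T3.3} gives the pointwise expansion of $\rho_N$ to all orders, with one undetermined bounded amplitude for each harmonic.
\item Proposition \ref{P3.6} shows that the first amplitude can be read off at the soft edge.
\end{itemize}

In Section \ref{s4} we evaluate this amplitude. Our main result, Theorem \ref{T4.3}, states that \eqref{main} holds for all $\beta>0$, uniformly on compact subsets of the bulk. It also gives the corresponding oscillation for the Airy$_\beta$ process, in an averaged form. Exact rates of convergence follow in Corollary \ref{C4.4}. We do not evaluate the amplitudes of the second and higher harmonics.

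Throughout, $\beta$ is fixed, $N\ge2$, and all constants may depend on $\beta$.

\section{Differential Equations}\label{s2}

\subsection{The spiked ensemble}
Let $T$ be the symmetric tridiagonal matrix with independent entries, where the diagonal entries are ${\rm N}(0,1/\kappa)$ and $T_{j,j+1}$ is distributed as $\chi_{\beta(N-j)}/\sqrt\beta$. Let $w_i$ be the squared first component of the unit eigenvector belonging to the eigenvalue $\lambda_i$. By \cite{DE02}, the eigenvalues have PDF \eqref{pdf}, and $(w_1,\dots,w_N)$ is independent of them and has the Dirichlet law with all parameters equal to $\kappa$.

For $y\in\R$ put $T(y)=T-ye_1e_1^{\mathsf T}$, and let $\E_y$ denote the expectation over its eigenvalues and weights. Only one Gaussian entry has been shifted, so
\begin{equation}\label{tilt}
\E_y[\,\cdot\,]=\E_0\big[\,\cdot\;e^{-\kappa yh-\kappa y^2/2}\big],\qquad h:=\sum_iw_i\lambda_i .
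\end{equation}
Define
\[
\rho(x,y)=\E_y\sum_i\delta(x-\lambda_i),\qquad \sigma(x,y)=\E_y\sum_iw_i\,\delta(x-\lambda_i).
\]
Then $\rho(x,0)=N\sigma(x,0)=\rho_N(x)$.

\begin{proposition}\label{P2.1}
The functions $\rho$ and $\sigma$ are smooth on $\R^2$, and
\begin{equation}\label{apriori}
\int_\R\sigma(x,y)\,\dd y=1,\qquad|\partial_x^j\sigma(x,y)|\le C_jN^{(j+1)/2}.
\end{equation}
With $b:=y^2+xy+N$, they satisfy
\begin{equation}\label{pde}
\partial_y\rho=\partial_x\sigma,\qquad\rho=b\,\sigma+\frac y\kappa\,\partial_y\sigma .
\end{equation}
\end{proposition}

\begin{proof}
Write $T=T^0+gI$, where $g=N^{-1}\operatorname{Tr}T$. The variable $g$ is ${\rm N}(0,1/(\kappa N))$ and is independent of $T^0$. Integrating out $g$ in \eqref{tilt} replaces the delta functions by Gaussians, and smoothness follows by dominated convergence. Moreover, $\sigma(\cdot,y)$ is the convolution of the density of $g$ with a probability measure $\sigma^0_y$, namely the mean spectral measure of $T^0-ye_1e_1^{\mathsf T}$ at $e_1$. This gives the bound in \eqref{apriori}.

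The eigenvalues of $T(y)$, and likewise those of $T^0-ye_1e_1^{\mathsf T}$, satisfy $\dd\lambda_i/\dd y=-w_i$. This gives the first equation in \eqref{pde}. As $y$ runs over $\R$, the eigenvalues sweep out the $N$ intervals into which $\R$ is divided by the eigenvalues of the minor with the first row and column deleted. Hence $\int\sigma_y^0\,\dd y$ is Lebesgue measure, and the equality in \eqref{apriori} follows.

For the second equation, write $w_i=\gamma_i/\sum_j\gamma_j$ with independent gamma variables $\gamma_j$ of shape $\kappa$. For a smooth function $F$ of $w$, integration by parts gives
\[
\E[\gamma_i\partial_{\gamma_i}F]=\E[(\gamma_i-\kappa)F]=\kappa\,\E[(Nw_i-1)F],
\]
since $\sum_j\gamma_j$ is independent of $w$ and has mean $N\kappa$. Take $F=e^{-\kappa yh}$ with the eigenvalues held fixed, and note that $\gamma_i\partial_{\gamma_i}h=w_i(\lambda_i-h)$. For bounded $f$ we obtain
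\[
\E_y[f(\lambda_i)]=\E_y\big[f(\lambda_i)\,w_i\,(N+y\lambda_i-yh)\big].
\]
By \eqref{tilt}, inserting a factor $-h$ under $\E_y$ is the same as applying $y+\kappa^{-1}\partial_y$. Summing over $i$ completes the proof.
\end{proof}

The equation converts regularity in $x$ into regularity in $y$.

\begin{lemma}\label{L2.2}
Put $y=\sqrt N\eta$. For each $j\ge0$ we have $|\partial_\eta^j\sigma|\le C_j\sqrt N$ in the region $|x|\le2\sqrt N$, $|\eta|\le1/4$.
\end{lemma}

\begin{proof}
Let $\partial=N^{-1/2}\partial_x$ and $\hat b=b/N=\eta^2+x\eta/\sqrt N+1$. In the stated region $\hat b\ge1/2$, and all derivatives of $\hat b$ with respect to $\partial$ and $\partial_\eta$ are bounded. Eliminating $\rho$ from \eqref{pde} gives
\[
\partial\sigma=\partial_\eta(\hat b\sigma)+(\kappa N)^{-1}\partial_\eta(\eta\,\partial_\eta\sigma).
\]
We show that $\partial^i\partial_\eta^j\sigma={\rm O}(\sqrt N)$ by induction on $j$ and, for fixed $j$, on $i$. The case $j=0$ is \eqref{apriori}. Apply $\partial^i\partial_\eta^j$ to the equation and put $F=\partial^i\partial_\eta^{j+1}\sigma$. The induction hypothesis gives
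\[
\Big(\hat b+\frac{j+1}{\kappa N}\Big)F+\frac{\eta\,\partial_\eta F}{\kappa N}={\rm O}(\sqrt N).
\]
For fixed $x$, at a point where $|F|$ is maximal on $|\eta|\le1/4$ we have $\eta F\partial_\eta F\ge0$, whether the point is interior or an endpoint. Hence $F={\rm O}(\sqrt N)$.
\end{proof}

\subsection{Angular variables}
For $|x|<2\sqrt N$ we introduce
\begin{equation}\label{angles}
x=2\sqrt N\sin u,\qquad y=\sqrt N\Big(\cos u\,\tan\frac\phi2-\sin u\Big).
\end{equation}
Thus $\phi\in\R/2\pi\mathbb Z$ parametrises $y\in\R\cup\{\infty\}$, and $y=0$ corresponds to $\phi=2u$. When the circle is cut at this point, we use the coordinate $\vartheta=\phi-2u\in[0,2\pi]$. For a bounded function $G(u,\phi)$ we write
\[
\mean G(u)=\int_\R G\,\sigma(x,y)\,\dd y .
\]
By \eqref{apriori}, this is an average with respect to a probability measure. By Scheff\'e's lemma, the measure depends continuously on $u$ in total variation.

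\begin{proposition}\label{P2.3}
With $D_1=(1+\cos\phi)\partial_\phi$ and $D_2=\sin\phi\,\partial_\phi$, define
\begin{equation}\label{A}
B_0=D_1+\frac2\kappa D_1D_2,\qquad B_1=D_2-\frac2\kappa D_1^2,\qquad
\cA=\partial_u-4N\cos^2u\;\partial_\phi+B_0+\tan u\;B_1 .
\end{equation}
If $G$ is smooth on the strip $0\le\vartheta\le2\pi$ and has compact support in $|u|<\pi/2$, then
\begin{equation}\label{weak}
\int\mean{\cA G}\,\dd u=\int\big(G|_{\vartheta=0}-G|_{\vartheta=2\pi}\big)\rho_N(x)\,\dd x .
\end{equation}
In particular, for every smooth $G$ that is $2\pi$-periodic in $\phi$,
\begin{equation}\label{ode}
\frac{\dd}{\dd u}\mean G=\mean{\cA G}.
\end{equation}
\end{proposition}

\begin{proof}
In the variables $(x,y)$, let $\mathcal LG=\partial_xG-b\,\partial_yG+\kappa^{-1}\partial_y(y\,\partial_yG)$. With $\Delta=2\sqrt N\cos u=\dd x/\dd u$, differentiation of \eqref{angles} gives
\begin{gather*}
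\Delta\,\partial_x\phi=1+\cos\phi+\tan u\sin\phi,\qquad\Delta\,\partial_y\phi=2(1+\cos\phi),\\
b\,\partial_y\phi=\Delta,\qquad y\,\partial_y\phi=\sin\phi-\tan u\,(1+\cos\phi).
\end{gather*}
Hence $\Delta\mathcal L=\cA$, and the left-hand side of \eqref{weak} equals $\iint\sigma\,\mathcal LG\,\dd x\,\dd y$.

Integrate by parts on $0<|y|<Y$ and use \eqref{pde}. The result is $-\iint\partial_y(\rho G)\,\dd x\,\dd y$, together with the boundary terms $\kappa^{-1}\int y\sigma\,\partial_yG\,\dd x$. These terms vanish at $y=0$. They tend to zero at $y=\pm Y$, because $\partial_yG={\rm O}(y^{-2})$ and $\int\sigma\,\dd x=1$. As $y\to\pm\infty$, one eigenvalue of $T(y)$ escapes to infinity and the others tend to those of the minor. Therefore $\int\rho G\,\dd x$ has the same limit at both ends. Only the jump at $y=0$ remains, and this is the right-hand side of \eqref{weak}.

To obtain \eqref{ode}, apply \eqref{weak} to the product of $G$ with an arbitrary test function of $u$.
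\end{proof}

\begin{remark}
For fixed $x$, the function $\sigma(x,\cdot)$ is the density of the value of $y$ for which $x$ is an eigenvalue of $T(y)$. So $\phi$ is a Pr\"ufer phase, as used in \cite{VV09}. A differential system for the Fourier modes of such a phase was used in \cite{QV25} to study the pair correlation of Sine$_\beta$.
\end{remark}

\section{Asymptotic Expansions}\label{s3}
In this section we fix an integer $K>1+1/\kappa$, on which constants may depend. The small parameter is
\[
\eps=\eps(u):=\frac1{4N\cos^3u}.
\]
We work in the range $\eps\le1$, which extends to within ${\rm O}(N^{-1/6})$ of the edges $x=\pm2\sqrt N$. We have
\begin{equation}\label{D}
\cos u\;\cA=\cD-\eps^{-1}\partial_\phi,\qquad\cD:=\cos u\,(\partial_u+B_0)+\sin u\;B_1,
\end{equation}
and $\cD(\eps^kG)=\eps^k(\cD+3k\sin u)G$. We will also use the elementary bound
\begin{equation}\label{int}
\int_0^{|u|}\eps(v)^a\,\frac{\dd v}{\cos v}\le C_a\,\eps(u)^a,\qquad a>0 .
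\end{equation}

\subsection{The Fourier modes}
The operator $\cD$ changes the frequency in $\phi$ by at most two. From \eqref{A}, the coefficient of $e^{im\phi}$ in $\cD e^{im\phi}$ is
\begin{equation}\label{mu0}
\mu_{m,0}(u)=im\Big(1+\frac1\kappa\Big)\cos u+\frac{3m^2}\kappa\sin u .
\end{equation}
The other frequencies can be removed to any order.

\begin{lemma}\label{L3.1}
For $m\in\mathbb Z$ there are functions
\[
\psi_m=e^{im\phi}+\sum_{k=1}^{K+1}\eps^k\psi_{m,k}(u,\phi),\qquad\mu_m=\sum_{k=0}^K\eps^k\mu_{m,k}(u),
\]
with $\psi_0=1$ and $\mu_0=0$, such that for $\eps\le1$ and some constant $C$,
\begin{equation}\label{normal}
(\cD-\eps^{-1}\partial_\phi)\psi_m=(\mu_m-im/\eps)\,\psi_m+{\rm O}\big((1+|m|)^C\eps^{K+1}\big).
\end{equation}
Here $\mu_{m,k}$ and $e^{-im\phi}\psi_{m,k}$ are trigonometric polynomials whose coefficients are polynomials in $m$ and do not depend on $N$. The latter has degree at most $2k$ in $\phi$.
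\end{lemma}

\begin{proof}
Put $\psi_{m,0}=e^{im\phi}$. Equating coefficients of $\eps^k$ in \eqref{normal} gives
\[
(\partial_\phi-im)\psi_{m,k+1}=(\cD+3k\sin u)\psi_{m,k}-\sum_{j=0}^k\mu_{m,j}\psi_{m,k-j},\qquad0\le k\le K.
\]
Choose $\mu_{m,k}$ so that the right-hand side has no $e^{im\phi}$ component, and let $\psi_{m,k+1}$ be the solution with no such component. The stated properties follow by induction on $k$.
\end{proof}

Define
\begin{gather*}
\Phi(u)=N(2u+\sin2u)-\Big(1+\frac1\kappa\Big)u,\qquad
h_m(u)=\exp\int_0^u\sum_{k=1}^K\eps(v)^k\mu_{m,k}(v)\,\frac{\dd v}{\cos v},\\
E_m(u)=(\eps/2)^{m^2/\kappa}\,e^{-im\Phi(u)}\,h_m(u).
\end{gather*}
By \eqref{mu0}, $\cos u\;E_m'=(\mu_m-im/\eps)E_m$. By \eqref{int}, $\log h_m={\rm O}(|m|^C\eps)$, after increasing $C$ if necessary.

\begin{proposition}\label{P3.2}
There are numbers $A_n=A_n(N)$, defined for $n^2\le\kappa K$ and bounded in $N$, with $A_0=1$ and $A_{-n}=\overline{A_n}$, such that
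\begin{equation}\label{modes}
\mean{e^{im\phi}}=\sum_{n^2\le\kappa K}c_{m,n}\,A_nE_n(u)+{\rm O}\big((1+|m|)^{C'}\eps^K\big)
\end{equation}
for some constant $C'$, uniformly in $N$, $m\in\mathbb Z$ and $\eps\le1$. Here
\[
c_{m,n}=\delta_{m,n}+\sum_{k=1}^{K-1}\eps^kc_{m,n,k}(u),
\]
where the $c_{m,n,k}$ are trigonometric polynomials independent of $N$ that vanish for $|m-n|>2k$.
\end{proposition}

\begin{proof}
Let $Q_n=\mean{\psi_n}$. By \eqref{ode} and \eqref{normal},
\begin{equation}\label{voc}
\cos u\;(Q_n/E_n)'={\rm O}\big((1+|n|)^C\eps^{K+1}/|E_n|\big),\qquad Q_n={\rm O}\big((1+|n|)^C\big).
\end{equation}

Suppose first that $n^2\le\kappa K$, and put $A_n=Q_n(0)/E_n(0)$. Integrating \eqref{voc} from $0$ to $u$ with the help of \eqref{int} gives
\[
Q_n=A_nE_n+{\rm O}(\eps^{K+1}).
\]
At the point where $\eps=1$, $Q_n$ is bounded and $|E_n|$ is bounded below. Hence $A_n={\rm O}(1)$.

Suppose next that $n^2>\kappa K$. We claim that $Q_n={\rm O}(|n|^{C(K+1)}\eps^K)$. If $\eps(u)\ge|n|^{-C}$, this follows from the second bound in \eqref{voc}. Otherwise take $u\ge0$, the case $u\le0$ being similar, and let $u_n>u$ be defined by $\eps(u_n)=|n|^{-C}$. On $[0,u_n]$ the function $\log h_n$ is bounded uniformly in $n$, so
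\[
|E_n(u)/E_n(v)|={\rm O}\big((\eps(u)/\eps(v))^K\big),\qquad u\le v\le u_n .
\]
Integrating \eqref{voc} from $u_n$ down to $u$ and using \eqref{int} proves the claim.

Finally, repeated substitution of $e^{im\phi}=\psi_m-\sum_{k\ge1}\eps^k\psi_{m,k}$ into itself gives
\[
e^{im\phi}=\sum_nc_{m,n}\psi_n+{\rm O}\big((1+|m|)^{C''}\eps^K\big),
\]
with $c_{m,n}$ of the stated form and of polynomial growth in $m$. Averaging yields \eqref{modes}.
\end{proof}

\subsection{The density in the bulk}

\begin{theorem}\label{T3.3}
There are smooth functions $r_{n,k}(u)$, independent of $N$ and with $r_{n,0}=1$, such that uniformly on compact subsets of $|u|<\pi/2$,
\begin{equation}\label{full}
\rho_N(2\sqrt N\sin u)=\frac{\sqrt N\cos u}\pi\bigg[\sum_{n^2\le\kappa K}\frac{A_n\,e^{-in\Theta_N(u)}}{(8N\cos^3u)^{n^2/\kappa}}\sum_{k=0}^{K-1}\frac{r_{n,k}(u)}{N^k}+{\rm O}(N^{1-K})\bigg].
\end{equation}
\end{theorem}

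\begin{proof}
Write $\sigma(x,y)\,\dd y=q(\phi)\,\dd\phi/2\pi$. At $y=0$ we have $\sigma=\rho_N/N$ and $\partial_y\phi=2\cos u/\sqrt N$, so
\[
q(2u)=\frac{\pi\rho_N(x)}{\sqrt N\cos u}.
\]
By Lemma \ref{L2.2}, each derivative of $q$ is ${\rm O}(N)$ in a neighbourhood of $\phi=2u$ whose size does not depend on $N$.

Let $\omega\in C_c^\infty(\R)$ equal $1$ near the origin. Put $M=N^\delta$ with $\delta=1/(C'+1)$. The kernel $\sum_m\omega(m/M)e^{im\vartheta}$ is the periodisation of $M\hat\omega(M\vartheta)$, where $\hat\omega$ is a Schwartz function of integral $2\pi$ whose higher moments vanish. We use Taylor's formula near $\phi=2u$, and $\int q\,\dd\phi=2\pi$ away from it. For every $j$ this gives
\[
\sum_m\omega(m/M)\,e^{-2imu}\mean{e^{im\phi}}=q(2u)+{\rm O}(NM^{-j}).
\]
Choose $j\ge K/\delta$ and insert \eqref{modes}. The errors add up to ${\rm O}(M^{C'+1}N^{-K})={\rm O}(N^{1-K})$. Only boundedly many $m$ contribute to the main term, and $\omega(m/M)=1$ for these once $N$ is large. Since $\Phi+2u=\Theta_N$, we obtain \eqref{full}, with $r_{n,k}$ the coefficient of $N^{-k}$ in $h_n\sum_mc_{m,n}e^{-2i(m-n)u}$.
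\end{proof}

\begin{remark}\label{R3.4}
Write $r_k=r_{0,k}$. Integration of \eqref{full} against test functions shows that the $r_k$ are the coefficients of the smoothed expansion. The first step of the recursion in Lemma \ref{L3.1} gives, up to ${\rm O}(\eps^2)$,
\[
c_{1,0}=\frac{1-i(2/\kappa-1)\tan u}{8N\cos^2u},\qquad c_{2,0}=-\frac{1+i\tan u}{8\kappa N\cos^2u},
\]
and $c_{-m,0}=\overline{c_{m,0}}$. Hence $r_1(u)=(1-1/\kappa)/(4\cos^2u)$, in agreement with \cite{Jo98}.
\end{remark}

The uniformity in Proposition \ref{P3.2} also gives a short proof, for all $\beta$, of the ${\rm O}(1/N)$ bound on the Kolmogorov distance that was obtained for $\beta=2$ in \cite{GT05}. It is not needed in what follows.

\begin{corollary}
Let $\mathcal N(x)=\int_{-\infty}^x\rho_N$, and let $F$ be the distribution function of the semi-circle law on $[-1,1]$. Then $\sup_x|\mathcal N(x)-NF(x/2\sqrt N)|={\rm O}(1)$.
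\end{corollary}

\begin{proof}
Apply \eqref{weak} to the product of $\vartheta$ with a test function of $u$. This gives
\[
\frac{\dd}{\dd u}\big(2\pi\mathcal N-\mean\vartheta\big)=4N\cos^2u+2-\mean{B_0\phi}-\tan u\,\mean{B_1\phi}.
\]
Both $B_0\phi$ and $B_1\phi$ are trigonometric polynomials, and the second has no constant term. Thus $\mean{B_1\phi}={\rm O}(\eps^{\min(1,1/\kappa)})$ by \eqref{modes}. Now integrate from $u=0$, where $\mathcal N=N/2$, and use \eqref{int}. This proves the bound for $\eps\le1$. The remaining values of $x$ carry semi-circle mass ${\rm O}(1/N)$, so they are covered by monotonicity.
\end{proof}

\subsection{The first harmonic near the edge}
Near the upper edge we measure position by
\[
s=s(u):=N(\pi-2u-\sin2u).
\]
Then $\cos u\;\partial_us=-1/\eps$. The product $s\eps$ is a function of $u$ alone. It is bounded above and below on $[0,\pi/2)$, and tends to $1/3$ as $u\to\pi/2$.

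\begin{proposition}\label{P3.6}
Let $\chi\in C_c^\infty(0,\infty)$. There is a constant $C_\chi$ such that, uniformly for $C_\chi\le S\le N/C_\chi$,
\begin{equation}\label{edgeN}
\int\chi\Big(\frac sS\Big)e^{-is}\rho_N(x)\,\dd x=\frac{(-1)^NA_1}{2\pi}\int_0^\infty\chi\Big(\frac sS\Big)\Big(\frac\eps2\Big)^{1/\kappa}e^{-i(1-1/\kappa)u}\,\dd s+{\rm O}(S^{-1/\kappa}).
\end{equation}
\end{proposition}

\begin{proof}
Call a function of $(u,\vartheta)$ a symbol if it is supported where $s/S\in\operatorname{supp}\chi$, and if it and all its derivatives with respect to $\cos u\;\partial_u$ and $\partial_\vartheta$ are bounded uniformly in $N$ and $S$. The function $\chi(s/S)$ is a symbol. The class of symbols is preserved by $\cD$ and by multiplication by real powers of $S\eps$.

Put $a_0=\chi(s/S)/2\pi$ and $g_0=a_0\vartheta e^{i\vartheta}$, so that $(i-\partial_\vartheta)g_0=-a_0e^{i\vartheta}$. For $k\ge0$, define $a_{k+1}(u)$ and $g_{k+1}(u,\vartheta)$ by
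\[
(i-\partial_\vartheta)g_{k+1}=-\eps\cD g_k-a_{k+1}e^{i\vartheta},\qquad g_{k+1}|_{\vartheta=0}=g_{k+1}|_{\vartheta=2\pi}=0 .
\]
This is solvable precisely when $a_{k+1}=-\frac1{2\pi}\int_0^{2\pi}e^{-i\vartheta}\eps\cD g_k\,\dd\vartheta$. By induction, $S^ka_k$ and $S^kg_k$ are symbols.

Let $G=e^{-is}\sum_{k\le K}g_k$ and $a=\sum_{k\le K}a_k$. Then $G$ vanishes at $\vartheta=0$ and equals $\chi(s/S)e^{-is}$ at $\vartheta=2\pi$. By \eqref{D},
\[
\eps\cos u\;\cA G=e^{-is}\big(-ae^{i\vartheta}+\eps\cD g_K\big).
\]
Hence \eqref{weak} gives
\[
\int\chi(s/S)e^{-is}\rho_N\,\dd x=\int_0^\infty a\,e^{-is-2iu}\mean{e^{i\phi}}\,\dd s+{\rm O}(S^{-K}).
\]
Insert \eqref{modes} with $m=1$. Its error contributes ${\rm O}(S^{1-K})$. Since $\Phi=N\pi-s-(1+1/\kappa)u$, the $n$th term of the integrand is $e^{i(n-1)s}$ times a symbol. For $n\ne1$, repeated integration by parts in $s$ shows that its integral is smaller than any power of $1/S$. For $n=1$ we use $a\,c_{1,1}h_1=a_0+{\rm O}(1/S)$, which gives \eqref{edgeN}.
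\end{proof}

\section{Duality at the Soft Edge}\label{s4}

\subsection{The Laplace transform of the soft edge density}
The Airy$_\beta$ process is the limit of the points $\xi_i=N^{1/6}(\lambda_i-2\sqrt N)$ \cite{RRV11}. Let $\nu_\kappa$ be its intensity measure, and put
\[
L_\kappa(t)=\int e^{t\xi}\,\nu_\kappa(\dd\xi),\qquad m_{2p}=\int x^{2p}\rho_N(x)\,\dd x .
\]
Let $X$ be the area of a standard Brownian excursion, and let $Y=\frac12\int_0^\infty\ell_a^2\,\dd a$, where $\ell_a$ is its local time at level $a$. We use the following known results.

\begin{enumerate}
\item[(a)] (Gorin and Shkolnikov \cite{GS18}.) For all $\kappa,t>0$, with $p=\lfloor tN^{2/3}\rfloor$ and $\tau=t^{3/2}$,
\begin{equation}\label{GS}
\lim_{N\to\infty}\frac{m_{2p}}{2(4N)^p}=L_\kappa(t)=\frac1{2\sqrt\pi\,\tau}\,\E\exp\big(\sqrt2\,\tau\,(Y/\kappa-X)\big)<\infty .
\end{equation}
\item[(b)] (Desrosiers and Forrester \cite{DF06}; Forrester \cite{Fo12}.) For $\kappa$ a positive integer, $\nu_\kappa$ has a density, and
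\begin{equation}\label{tail}
\frac{\dd\nu_\kappa}{\dd\xi}\sim\frac{\Gamma(1+\kappa)}{\pi(8\kappa)^\kappa}\,\xi^{(1-3\kappa)/2}e^{-4\kappa\xi^{3/2}/3},\qquad\xi\to\infty .
\end{equation}
\item[(c)] The variables $X$ and $Y$ have the same law \cite{CSY99}. Its density is asymptotic to $72\sqrt{6/\pi}\,x^2e^{-6x^2}$ as $x\to\infty$ \cite{JL07}. Consequently $\E e^{\mu Y}\sim\frac12\mu^2e^{\mu^2/24}$ as $\mu\to\infty$.
\end{enumerate}

The quantity $m_{2p}/(2(4N)^p)$ is the Laplace transform, at $p/N^{2/3}$, of the image of $\rho_N(x)\,\dd x$ on $x>0$ under $x\mapsto2N^{2/3}\log(x/2\sqrt N)$. This variable differs from $\xi=N^{1/6}(x-2\sqrt N)$ by ${\rm o}(1)$ on compact sets. So (a) and the continuity theorem for Laplace transforms show that $\rho_N(x)\,\dd x$, written in the variable $\xi$, converges vaguely to $\nu_\kappa$.

\begin{proposition}\label{P4.1}
For every $\kappa>0$, the function $\Lambda_\kappa(\tau):=\tau L_\kappa(\tau^{2/3})$ satisfies
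\begin{equation}\label{growth}
\Lambda_\kappa(\tau)\sim\frac{\Gamma(1+\kappa)}{2\sqrt\pi}\Big(\frac\tau\kappa\Big)^{2-2\kappa}e^{\tau^2/(12\kappa^2)},\qquad\tau\to+\infty .
\end{equation}
\end{proposition}

\begin{proof}
For integer $\kappa$ this follows from \eqref{tail} by Laplace's method, the maximum being at $\sqrt\xi=t/(2\kappa)$.

Let $\E^{(\mu)}$ denote expectation for the law of the excursion weighted by $e^{\mu Y}/\E e^{\mu Y}$, and put $Z=\frac12\mu^2e^{-\mu X}$. By \eqref{GS} and (c),
\[
\E^{(\mu)}Z^\kappa\sim2\sqrt\pi\,(\mu^2/2)^{\kappa-1}e^{-\mu^2/24}\,\Lambda_\kappa(\kappa\mu/\sqrt2),\qquad\mu\to\infty .
\]
Thus \eqref{growth} is equivalent to $\E^{(\mu)}Z^\kappa\to\Gamma(1+\kappa)$. The law of $Z$ does not involve $\kappa$, and we know this limit for all positive integers $\kappa$. By the method of moments, $Z$ converges in law to a standard exponential variable. Every positive power of $Z$ is uniformly integrable as $\mu\to\infty$, so the limit holds for all $\kappa>0$.
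\end{proof}

The corresponding tail of the Tracy--Widom $\beta$ law was predicted for general $\beta$ in \cite{Fo12,BN12}, and is the subject of the recent preprint \cite{Tail26}. We need only \eqref{growth}.

\begin{proposition}\label{P4.2}
The function $\Lambda_\kappa$ extends to an entire function, with $|\Lambda_\kappa(\tau)|\le Ce^{C|\tau|^2}$ and
\begin{equation}\label{dual}
\Lambda_\kappa(-\tau)=\Lambda_{1/\kappa}(\tau/\kappa).
\end{equation}
In particular,
\begin{equation}\label{negative}
\Lambda_\kappa(-\tau)\sim\frac{\Gamma(1+1/\kappa)}{2\sqrt\pi}\,\tau^{2-2/\kappa}e^{\tau^2/12},\qquad\tau\to+\infty .
\end{equation}
\end{proposition}

\begin{proof}
We first recall the moment duality \cite{DE06,WF14} in a form that displays positivity. Let $P_k=\sum_i\lambda_i^k$, so that $P_0=N$, and let $\Pi=P_{k_1}\cdots P_{k_r}$. Put $\alpha_1=1/\kappa-1$ and $\alpha_2=1/\kappa$. Integration by parts in \eqref{pdf} gives
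\[
\E[P_k\Pi]=\sum_{i+j=k-2}\E[P_iP_j\Pi]+\alpha_1(k-1)\E[P_{k-2}\Pi]+\alpha_2\sum_{l=1}^rk_l\,\E\Big[P_{k+k_l-2}\prod_{l'\ne l}P_{k_{l'}}\Big].
\]
By induction on the degree, $\E\Pi$ is a polynomial in $N,\alpha_1,\alpha_2$ with non-negative coefficients. It is homogeneous of weight $r+\frac12\sum_lk_l$ when these variables are given weights $1,1,2$. Hence there are polynomials $R_p(z_1,z_2)$, with non-negative coefficients independent of $N$ and $\kappa$, such that
\[
\frac{m_{2p}}{2(4N)^p}=\frac1{\tau_N}R_p(\alpha_1\tau_N,\alpha_2\tau_N^2),\qquad\tau_N:=\frac{p^{3/2}}N .
\]

In \eqref{GS}, every sufficiently large $p$ occurs, and $\tau_N\to\tau$. Take $\kappa=1/2$, for which $\alpha_1=1$ and $\alpha_2=2$, and let $t$ be arbitrarily large. Positivity of the coefficients then shows that the $R_p$ are locally uniformly bounded on $\mathbb C^2$. By Montel's theorem, a subsequence converges locally uniformly to an entire function $R$ with non-negative Taylor coefficients. Using \eqref{GS} again,
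\[
\Lambda_\kappa(\tau)=R\big((1/\kappa-1)\tau,\;\tau^2/\kappa\big)\qquad\text{for all }\kappa,\tau>0 .
\]
This gives the entire extension and \eqref{dual}. Positivity also gives $|\Lambda_\kappa(\tau)|\le\Lambda_{1/2}(c|\tau|)$ for a constant $c$. The growth bound and \eqref{negative} now follow from \eqref{growth}.
\end{proof}

\subsection{Evaluation of the amplitude}
The oscillations of $\nu_\kappa$ are detected by $L_\kappa(t)$ on the ray $\arg t=\pi/2$. Formula \eqref{negative} describes the continuation of $L_\kappa$ to the ray $\arg t=2\pi/3$. It remains to compare the two rays.

\begin{theorem}\label{T4.3}
For every $\beta>0$,
\begin{equation}\label{amp}
\lim_{N\to\infty}(-1)^NA_1=-\Gamma(1+2/\beta).
\end{equation}
Consequently \eqref{main} holds, uniformly on compact subsets of $|u|<\pi/2$. Moreover, with $s=\frac43|\xi|^{3/2}$ and $\chi\in C_c^\infty(0,\infty)$, as $S\to\infty$,
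\begin{equation}\label{airy}
\int_{\xi<0}\chi\Big(\frac sS\Big)e^{-is}\,\nu_\kappa(\dd\xi)=\frac{ie^{i\pi/\beta}\,\Gamma(1+2/\beta)}{2\pi}\int_0^\infty\chi\Big(\frac sS\Big)\frac{\dd s}{(6s)^{2/\beta}}+{\rm O}(S^{-2/\beta}).
\end{equation}
\end{theorem}

\begin{proof}
Let $A$ be the limit of the bounded sequence $(-1)^NA_1$ along some subsequence. We show in four steps that $A=-\Gamma(1+1/\kappa)$.

\emph{Step 1: the edge limit.} Let $N\to\infty$ along the subsequence in \eqref{edgeN}, with $S$ fixed. On the support of the integrands, $u\to\pi/2$, $s\to\frac43|\xi|^{3/2}$ and $s\eps\to1/3$, all uniformly. By vague convergence, for every $\chi\in C_c^\infty(0,\infty)$,
\begin{equation}\label{edge}
\int_{\xi<0}\chi\Big(\frac sS\Big)e^{-is}\,\nu_\kappa(\dd\xi)=\frac{-iA\,e^{i\pi/(2\kappa)}}{2\pi}\,\frac{S\,c_\chi}{(6S)^{1/\kappa}}+{\rm O}(S^{-1/\kappa}),
\end{equation}
where $c_\chi=\int_0^\infty\chi(v)v^{-1/\kappa}\,\dd v$.

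\emph{Step 2: a polynomial bound.} For $t\ne0$ with $|\arg t|<\pi$, and with principal powers, define
\[
U(t)=t^{-3}\Lambda_\kappa(t^{3/2})\,e^{-t^3/12}.
\]
For $\operatorname{Re}t>0$ this equals $t^{-3/2}L_\kappa(t)e^{-t^3/12}$. On the ray $\arg t=2\pi/3$ we have $t^{3/2}=-|t|^{3/2}$, so \eqref{negative} gives
\begin{equation}\label{ray1}
t^{3/\kappa}U(t)\longrightarrow\frac{e^{2\pi i/\kappa}\,\Gamma(1+1/\kappa)}{2\sqrt\pi}.
\end{equation}
On the curve $t=k^{-2}+ik$, $k\ge2$, the real part of $t^3$ is bounded and $|L_\kappa(t)|\le L_\kappa(k^{-2})={\rm O}(k^3)$. So $t^{-2}U(t)$ is bounded on both the curve and the ray, away from the origin. The region between them lies in a sector of opening less than $\pi/3$, and $U(t)={\rm O}(e^{C|t|^3})$ there by Proposition \ref{P4.2}. By the Phragm\'en--Lindel\"of principle, $U(t)={\rm O}(|t|^2)$ as $t\to\infty$ in the sector
\[
\Sigma=\{\pi/2\le\arg t\le2\pi/3\}.
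\]

\emph{Step 3: the imaginary axis.} Fix $\chi\in C_c^\infty(0,\infty)$ with $c_\chi\ne0$, and put
\[
V(t)=t^{3/\kappa}\int_0^\infty U(tv^{1/3})\,\chi(v)\,\dd v .
\]
For $a\ge1$ we have $\nu_\kappa([-a,\infty))\le eL_\kappa(1/a)={\rm O}(a^{3/2})$. Thus $\nu_\kappa$ is tempered, and for $k>0$ the boundary value $L_\kappa(ik)$ is its Fourier transform in the sense of distributions. At $t=i(6S)^{1/3}$, the substitution $v=k^3/(6S)$ therefore gives
\begin{gather*}
V(t)=e^{3\pi i/(2\kappa)}(6S)^{1/\kappa}\,\frac{e^{-3\pi i/4}}{2S}\int I_S(\xi)\,\nu_\kappa(\dd\xi),\\
I_S(\xi):=\int_0^\infty k^{1/2}\chi\Big(\frac{k^3}{6S}\Big)e^{i(k\xi+k^3/12)}\,\dd k .
\end{gather*}
For $\xi<0$ the phase has a single stationary point, $k=2\sqrt{|\xi|}$. There $k^3=6s$, the phase equals $-s$, and its second derivative is $k/2$. Rescale $k$ by $S^{1/3}$ and $\xi$ by $S^{2/3}$, so that $S$ becomes the large parameter. The method of stationary phase \cite[\S7.7]{Ho90} gives, for every $J$ and uniformly in $\xi\in\R$,
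\[
I_S(\xi)=\mathbf 1_{\xi<0}\;e^{-is}\sum_{j=0}^{J-1}S^{-j}\chi_j\Big(\frac sS\Big)+{\rm O}\Big(S^{-J}\big(1+S^{-2/3}|\xi|\big)^{-2}\Big).
\]
Here $\chi_j\in C_c^\infty(0,\infty)$ and $\chi_0=2\sqrt\pi\,e^{i\pi/4}\chi$. The integral of the error against $\nu_\kappa$ is ${\rm O}(S^{1-J})$. Take $J>1/\kappa$ and apply \eqref{edge} to each $\chi_j$. Only $j=0$ contributes in the limit, and we find
\begin{equation}\label{ray2}
V(t)\longrightarrow-\frac{e^{2\pi i/\kappa}A}{2\sqrt\pi}\,c_\chi\qquad\text{along }\arg t=\pi/2 .
\end{equation}

\emph{Step 4: comparison.} By \eqref{ray1}, $V(t)$ tends to $e^{2\pi i/\kappa}\Gamma(1+1/\kappa)c_\chi/(2\sqrt\pi)$ along $\arg t=2\pi/3$. By Step 2, $V$ is holomorphic and polynomially bounded in $\Sigma\cap\{|t|\ge1\}$. It is bounded on the boundary of this region, and hence in the whole region. A bounded holomorphic function in a sector that has limits along both sides has the same limit along each \cite[\S5.64]{Ti39}. Comparison with \eqref{ray2} gives $A=-\Gamma(1+1/\kappa)$.

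This proves \eqref{amp}, and \eqref{edge} becomes \eqref{airy}. Finally, in \eqref{full} the error term and the harmonics with $|n|\ge2$ are ${\rm o}(N^{-1/\kappa})$. The term $n=0$ supplies the $r_k$, and the terms $n=\pm1$ supply the cosine in \eqref{main}.
\end{proof}

\begin{corollary}\label{C4.4}
Let $\tilde\rho_N(z)=2N^{-1/2}\rho_N(2\sqrt Nz)$ and $\rho_{\rm sc}(z)=\frac2\pi\sqrt{1-z^2}$, and let $I\subset(-1,1)$ be a compact interval. If $\beta<2$, then uniformly on $I$,
\[
N\big(\tilde\rho_N(z)-\rho_{\rm sc}(z)\big)\longrightarrow\frac{1-2/\beta}{2\pi\sqrt{1-z^2}}.
\]
If $\beta\ge2$, then $\tilde\rho_N-\rho_{\rm sc}={\rm O}(N^{-2/\beta})$ uniformly on $I$, and
\[
N^{2/\beta}\int_I|\tilde\rho_N-\rho_{\rm sc}|\,\dd z\longrightarrow\frac{8^{1-2/\beta}\,\Gamma(1+2/\beta)}{\pi^2}\int_I(1-z^2)^{1/2-3/\beta}\,\dd z .
\]
\end{corollary}

\begin{proof}
Use \eqref{main} together with the value of $r_1$ from Remark \ref{R3.4}, which vanishes at $\beta=2$. For the last limit, the rapidly oscillating factor $|\cos\Theta_N|$ may be replaced by its mean $2/\pi$.
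\end{proof}

\begin{remark}
At $\beta=2$, formula \eqref{main} agrees with \eqref{gue}. At $\beta=1$ it gives the oscillating term $-(-1)^N\cos\Theta_N(u)/(8\pi N^2\cos^5u)$ of $\tilde\rho_N$, as in \cite{FFG06}. Formula \eqref{airy} is the averaged form of the statement that the soft edge density contains, as $\xi\to-\infty$, the term
\[
-\frac{2\,\Gamma(1+2/\beta)}\pi\,\frac{\sqrt{|\xi|}}{(8|\xi|^{3/2})^{2/\beta}}\,\sin\Big(\frac43|\xi|^{3/2}+\frac\pi\beta\Big).
\]
At $\beta=2$ this is the familiar term $-\cos(\frac43|\xi|^{3/2})/(4\pi|\xi|)$ of the Airy kernel on the diagonal. None of the known bulk formulas entered the proof, so these are independent checks of both the amplitude and the phase.
\end{remark}

\end{document}
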